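# Residues, primitives and explicit reciprocity for local fields with imperfect residue fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a complete discrete valuation field of mixed characteristic whose residue field has a finite $p$-basis, and let $V$ be a de Rham representation of its Galois group. We represent every class in $H^i(L,V)$ by differential forms with coefficients in the $(\phi,G)$-module of $V$. We show that the dual exponential map is computed by residues and the exponential map by primitives, which strengthens the explicit reciprocity law of Zerbes. As applications, we extend to $L$ Fontaine's description of Iwasawa cohomology, the Taylor expansion of Cherbonnier and Colmez, and Perrin-Riou's interpolation formulae. We also prove that the exponential and dual exponential maps are bijective in optimal ranges of Hodge–Tate weights.

## 1 Introduction

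### 1.1 Statement of the main results

Fix a prime $p$; the case $p=2$ is allowed. Let $F$ be a finite extension of $\mathbb Q_p$ and $V$ a de Rham representation of its Galois group. By a theorem of Fontaine, a class $\mu$ in the cyclotomic Iwasawa cohomology of $V$ corresponds to an element $y\in\mathbb D(V)^{\psi=1}$. Cherbonnier and Colmez [CC, Théorème IV.2.1] proved that for $n\gg0$
$$p^{-n}\phi^{-n}(y)=\sum_{k\in\mathbb Z}\exp^*(\mu_{n,k})\,t^k,\tag{1}$$
where $\mu_{n,k}\in H^1(F(\mu_{p^n}),V(-k))$ is obtained by twisting $\mu$. Berger [B2] and Nakamura [Na] gave companion formulae for the Bloch–Kato exponential, which explain the interpolation property of Perrin-Riou's map [PR].

Now let $L$ be a complete discrete valuation field of mixed characteristic $(0,p)$ with $[k_L:k_L^p]=p^e$, and put $d=e+1$. Choose lifts $X_1,\dots,X_e$ of a $p$-basis. Put $L_n=L(\mu_{p^n},X_1^{1/p^n},\dots,X_e^{1/p^n})$ and $G=\operatorname{Gal}(L_\infty/L)$. For a de Rham representation $V$ of $\mathcal G_L$, let $\mathrm{DR}_n$ be the de Rham complex of $L_n\otimes_L\mathbb D_{\rm dR}(V)$. Let $F^a$ be its subcomplex with coefficients in $\operatorname{Fil}^{a-q}$ in degree $q$, and put $H^i_{\rm dR}(V)=H^i(\mathrm{DR}_0)$.

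Building on Kato [K2], Zerbes [Z] constructed higher exponential maps and their duals. In filtered form, they are
$$\exp:H^{i-1}(\mathrm{DR}_n/F^0)\oplus H^{i-2}(\mathrm{DR}_n/F^0)\to H^i(L_n,V),$$
$$\exp^*:H^i(L_n,V)\to H^i(F^0\mathrm{DR}_n)\oplus H^{i-1}(F^0\mathrm{DR}_n).$$
We write $\exp_\circ$ and $\exp^*_\circ$ for the components involving $H^{i-1}$. For $i=d=1$ these are the classical maps.

The reciprocity law [Z, Theorem 1.1] concerns a map $\delta^{(i)}:H^i(G,\mathbb D(V)^{\psi=1})\to H^i(L,V)$. For odd $p$, and with the filtration forgotten, it states that $\exp^*\circ\,\delta^{(i)}$ is $\phi^{-m}$ followed by an isomorphism coming from a spectral sequence. That isomorphism is not evaluated, and the law does not compute $\exp$. Moreover, $\delta^{(i)}$ need not be surjective, even for $H^1(\mathbb Q_p,\mathbb Q_p(1))$. In this paper, we remove all these restrictions.

Let $D$ be the $(\phi,G)$-module of $V$ over the Robba ring $\mathcal R$. This ring has coordinates $T_0=1+\pi,T_1,\dots,T_e$, and $t=\log T_0$. The action of $G$ gives a connection $\nabla$ on $D[1/t]$ in these $d$ variables. The modules
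$$\mathcal A^q=t^{-q}D\otimes\Omega^q_{\mathcal R}$$
form a complex on which $\psi$ acts. Let $\mathcal C(V)$ be the total complex of $\psi-1:\mathcal A\to\mathcal A$. An $i$-cocycle is thus a pair $(\alpha,\alpha')\in\mathcal A^i\oplus\mathcal A^{i-1}$ with $\nabla\alpha=0$ and $(\psi-1)\alpha=\nabla\alpha'$.

For large $m$, the map $\iota_m=\phi^{-m}$ expands a form along the divisor where $T_0$ is a primitive $p^m$th root of unity:
$$\iota_m(\alpha)=\sum_{k\gg-\infty}t^k\Big(a_k+\frac{dt}t\wedge b_k\Big),\qquad a_k,b_k\in\mathrm{DR}_m.\tag{2}$$
We call $\mathrm{FP}_m(\alpha)=a_0$ the *finite part* and $\operatorname{Res}_m(\alpha)=b_0$ the *residue*.

**Theorem 1.1.** *Let $V$ be a de Rham representation of $\mathcal G_L$ and let $i\ge0$. There are natural surjections $\mathrm{cl}_n:H^i(\mathcal C(V))\to H^i(L_n,V)$ for $n\geq0$. They identify $H^i(\mathcal C(V))$ with $\varprojlim_nH^i(L_n,V)$, the limit being taken under corestriction. Let $(\alpha,\alpha')$ be an $i$-cocycle.*

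*(i) We have*
$$\exp^*\big(\mathrm{cl}_n(\alpha,\alpha')\big)=p^{-md}\operatorname{Tr}_{L_m/L_n}\big(\mathrm{FP}_m\alpha,\ \operatorname{Res}_m\alpha\big).$$

*(ii) If $(\alpha,\alpha')$ is the coboundary of $(\beta,\beta')$ in $\mathcal C(V)[1/t]$, then*
$$\mathrm{cl}_n(\alpha,\alpha')=\exp\Big(p^{-md}\operatorname{Tr}_{L_m/L_n}\big(\mathrm{FP}_m\beta,\ \operatorname{Res}_m\beta\big)\Big).$$
*Every element of the source of $\exp$ occurs in this way.*

*Both formulae hold whenever $m\ge\max(n,m_V)$ and the forms are defined on the annulus $|\zeta_{p^m}-1|\le|\pi|<1$. The constant $m_V$ depends only on $V$.*

This theorem contains the law of [Z]; see the remark in Section 6.1. Integration by parts turns it into Perrin-Riou's interpolation formulae in every degree (Corollary 6.1). It also gives an exact analogue of (1).

**Theorem 1.2.** *Let $T$ be a Galois-stable lattice in a $p$-adic representation $V$ of $\mathcal G_L$.*

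*(i) We have $\varprojlim_nH^i(L_n,T(e))=0$ for $i<d$, and there is a natural isomorphism $\mathbb D(T)^{\psi=1}\cong\varprojlim_nH^d(L_n,T(e))$.*

*(ii) Suppose that $V$ is de Rham and that $y$ corresponds to $\mu$ under this isomorphism. For $n\ge m_V$,*
$$p^{-nd}\phi^{-n}(y)=\sum_{k\in\mathbb Z}\exp^*_\circ(\mu_{n,k})\,t^k\qquad\text{in }L_n((t))\otimes_L\mathbb D_{\rm dR}(V).$$
*Here $\mu_{n,k}$ is the twist of $\mu$ defined in Section 6.3.*

Finally, we show that outside a short range of degrees the formulae of Theorem 1.1 determine every cohomology class.

**Theorem 1.3.** *Let $V$ be a de Rham representation of $\mathcal G_L$.*

*(i) If all Hodge–Tate weights of $V$ are $\ge i+1$, then $\exp_\circ:H^{i-1}_{\rm dR}(V)\to H^i(L,V)$ is bijective.*

*(ii) If all Hodge–Tate weights of $V$ are $\le i-2$, then $\exp^*_\circ:H^i(L,V)\to H^{i-1}_{\rm dR}(V)$ is bijective.*

*Both bounds are optimal for every $d$ and every $1\le i\le d$.*

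In particular, $H^i(L,\mathbb Q_p(r))\cong H^{i-1}_{\rm dR}(\mathbb Q_p)$ for every integer $r\neq i-1,i$. The group on the right is the de Rham cohomology of $L$.

Several earlier results are close to these. For norm-compatible symbols, Kato [K2] computes the dual exponential in top degree. The twist by symmetric powers in Theorem 1.2 is his idea, and he also treats towers of Lubin–Tate type, which we do not. Colmez [Co] reproves Kato's law for modular units using Lie algebra cohomology, a method recently applied to theta classes in [BS].

The passage from Herr complexes to de Rham complexes through the Lie algebra is due to Colmez and Nizioł [CN]. They prove the analogue of Theorem 1.3(i) for $\mathbb Q_p(r)$ on semistable formal schemes. Abhinandan [Ab] extends their comparison to crystalline coefficients of finite height. For $H^1$ and positive weights, see [B1, §6] in the perfect case and [O1] in the imperfect case. The differential module that we use was constructed by Berger [B1] for $d=1$, by Ohkubo [O2] for imperfect residue fields, and by Diao, Moon and Yao [DMY] over affinoids.

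Sections 2–4 contain the preliminaries. The results of Section 4 are essentially those of [AB], [AI] and [Z]; we include short proofs valid for every $p$ and $k_L$. Section 5 evaluates the spectral sequence isomorphism. Theorems 1.1 and 1.2 are proved in Section 6. Theorem 1.3 is proved in Section 7, using the $p$-adic local monodromy theorem.

### 1.2 Notation

- $\mathcal G_L$ is the absolute Galois group of $L$, and $\mathcal H$ is that of $L_\infty=\bigcup L_n$. We normalise $|p|=1/p$.
- Galois cohomology is continuous cohomology. For an increasing union of topological modules, we take the direct limit of the cochain complexes.
- The Hodge–Tate weight of $\mathbb Q_p(1)$ is $1$.
- If $f$ is an endomorphism of a module or complex $M$, then $\mathcal T_f(M)$ is the complex with terms $M^i\oplus M^{i-1}$ and differential $(x,x')\mapsto(dx,(f-1)x-dx')$.
- $\Lambda(U)$ is the Iwasawa algebra of a profinite group $U$.

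## 2 The Iwasawa tower and its Lie algebra

Let $O_K\subset O_L$ be the Cohen ring of $k_L$ containing the $X_i$, and let $K$ be its fraction field. Define $K_n$ in the same way as $L_n$. Fix compatible roots $\zeta_{p^n}$ and $X_i^{1/p^n}$, and let $\varepsilon=(\zeta_{p^n})_n$ be the resulting generator of $\mathbb Z_p(1)$. Define cocycles $c_i$ by $g(X_i^{1/p^n})=\zeta_{p^n}^{c_i(g)}X_i^{1/p^n}$.

The $c_i$ and the cyclotomic character $\chi$ identify $G$ with an open subgroup of $\mathbb Z_p^e\rtimes\mathbb Z_p^\times$. Put $G_n=\operatorname{Gal}(L_\infty/L_n)$. We call $n$ *large* if $n\geq2$ and $G_n$ is the full congruence subgroup $\{\chi\equiv1,\ c_i\equiv0\bmod p^n\}$. Normalise the Haar measure by $\operatorname{vol}(G_n)=p^{-nd}$ for large $n$.

Let $\mathfrak g=\operatorname{Lie}G$. The differentials $\xi_0,\xi_1,\dots,\xi_e$ of $\log\chi,c_1,\dots,c_e$ form a basis of $\mathfrak g^*$. The dual basis $\nabla_0,\dots,\nabla_e$ satisfies $[\nabla_0,\nabla_i]=\nabla_i$ and $[\nabla_i,\nabla_j]=0$ for $i,j\ge1$.

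By Lazard [L2, V.1.2, V.2.2], the continuous $G_n$-cohomology of a complete, linearly topologised $\mathbb Z_p$-module $M$ is $\operatorname{Ext}^\bullet_{\Lambda(G_n)}(\mathbb Z_p,M)$. We use this as the definition for arbitrary bounded complexes of $\Lambda(G_n)$-modules. It commutes with filtered direct limits of modules.

Let $\mathcal D$ be the algebra of locally analytic distributions on $G$, and let $\mathcal D^\infty=\varprojlim\mathbb Q_p[G/G_n]$ be its smooth quotient. Write $\mathrm{av}_n\in\mathcal D^\infty$ for the central idempotent given by averaging over $G_n$.

**Proposition 2.1** (cf. [Ko]). *Let $M$ be a bounded complex of $\mathcal D$-modules. Then $H^i(\mathfrak g,M)$ is a $\mathcal D^\infty$-module, and $H^i(G_n,M)=\mathrm{av}_nH^i(\mathfrak g,M)$, compatibly with connecting maps. Cup products with $\log\chi$ and $c_j$ become products with $\xi_0$ and $\xi_j$. Corestriction becomes $[G_n:G_{n+1}]\,\mathrm{av}_n$.*

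*Proof.* The algebra $\mathcal D$ is flat over $\Lambda(G)$ [ST1, Theorem 5.2], and $\mathcal D\otimes_{\Lambda(G)}\mathbb Z_p[G/G_n]=\mathbb Q_p[G/G_n]$. The complex $\mathcal D\otimes\bigwedge^\bullet\mathfrak g$ resolves $\mathcal D^\infty$ [ST2, §3]. Hence
$$H^i(G_n,M)=\operatorname{Ext}^i_{\mathcal D}(\mathcal D^\infty\mathrm{av}_n,M),\qquad H^i(\mathfrak g,M)=\operatorname{Ext}^i_{\mathcal D}(\mathcal D^\infty,M).$$
Cup product with a $1$-cocycle is a connecting map, and corestriction followed by restriction is the sum over $G_n/G_{n+1}$. ∎

**Definition.** Put $\mathrm{cl}_n=\operatorname{vol}(G_n)\,\mathrm{av}_n:H^i(\mathfrak g,M)\to H^i(G_n,M)$. These maps are surjective and compatible with corestriction.

A Banach representation on which $\|g-1\|\to0$ as $g\to1$ is locally analytic, and so is a $\mathcal D$-module.

**Lemma 2.2.** *Let $M$ be the inverse limit of a sequence of such representations $M_j$, with transition maps of dense image. Let $f$ be a continuous $G$-endomorphism of $M$. Then the $\mathrm{cl}_n$ identify $H^i(\mathfrak g,\mathcal T_f(M))$ with $\varprojlim_nH^i(G_n,\mathcal T_f(M))$.*

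*Proof.* The functor $H\mapsto\varprojlim\mathrm{av}_nH=\prod_n(\mathrm{av}_n-\mathrm{av}_{n-1})H$, where $\mathrm{av}_{-1}=0$, is exact and commutes with products. By the five lemma and the Mittag-Leffler sequence $0\to M\to\prod M_j\to\prod M_j\to0$, it suffices to show that some $\mathrm{av}_n$ is the identity on $H^i(\mathfrak g,M_j)$.

An element of $G$ near $1$ acts on the Chevalley–Eilenberg complex as the exponential of a Lie derivative, and Lie derivatives are null-homotopic. Hence some $G_n$ acts trivially on cohomology. By the tensor product formula in the previous proof, $1-\mathrm{av}_n$ lies in the left ideal generated by the $g-1$ with $g\in G_n$. ∎

**Lemma 2.3.** *For large $n$ and bounded complexes $M$ of $\Lambda(G_n)$-modules, there are natural isomorphisms*
$$H^i(G_n,M(e))\cong H^{i-d}\big(\mathbb Z_p\otimes^{\mathbf L}_{\Lambda(G_n)}M\big),$$
*under which corestriction is the natural projection. If $M$ is a $\mathcal D$-module, the class in degree $d$ defined by $y\in M$ is $\mathrm{cl}_n(y\varepsilon^e\,\xi_0\wedge\dots\wedge\xi_e)$.*

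*Proof.* The group $G_n$ is a Poincaré group of dimension $d$ [L2, V.2.5.8]. By Hochschild–Serre, $H^d(G_n,\mathbb Z_p(e))$ is free on $o_n=p^{-nd}\log\chi\cup c_1\cup\dots\cup c_e$, and $\operatorname{cor}(o_{n+1})=o_n$. The first assertion is Poincaré duality with the orientations $o_n$.

Both classes in the second assertion are natural in $(M,y)$. We may therefore take $M$ to be the distribution algebra of $G_n$ and $y=1$. The augmentation $M\to\mathbb Q_p$ is bijective on coinvariants, and for $M=\mathbb Q_p$ both classes equal $o_n$. ∎

## 3 $p$-adic representations and their periods

Put $L'=L\cap K_\infty$. Replacing $(L,V)$ by $(L',\operatorname{Ind}_L^{L'}V)$ does not change $G$, $\mathbb D(V)$ or the filtered complexes $\mathrm{DR}_n$. By Shapiro's lemma, it does not change the groups $H^i(L_n,V)$ or the exponential maps either. **We therefore assume that $L\subset K_\infty$.** Thus $L_n=K_n$ for large $n$.

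### 3.1 $(\phi,G)$-modules

Let $\tilde{\mathbb E}$ be the tilt of the completed algebraic closure of $L$, with valuation normalised by $v(\bar\pi)=1$, where $\bar\pi=\varepsilon-1$. Put $\tilde{\mathbb A}=W(\tilde{\mathbb E})$ and $\tilde{\mathbb A}^+=W(\tilde{\mathbb E}^+)$. A subscript $K$ on these rings denotes $\mathcal H$-invariants.

The completion of $\bigcup_nO_K[X_1^{1/p^n},\dots,X_e^{1/p^n}]$ is $W(k_L^{\rm perf})$. It embeds canonically in $\tilde{\mathbb A}^+$, with $X_i$ mapping to $T_i=[(X_i^{1/p^n})_n]$. Put $T_0=[\varepsilon]=1+\pi$ and $\mathbf T^{\mathbf a}=T_0^{a_0}\cdots T_e^{a_e}$. The $p$-adic completion $\mathbb A_K\subset\tilde{\mathbb A}_K$ of $O_K[[\pi]][1/\pi]$ is stable under $\phi$ and $G$, with
$$\phi(T_j)=T_j^p,\qquad g(T_0)=T_0^{\chi(g)},\qquad g(T_i)=T_0^{c_i(g)}T_i\quad(i\geq1).$$

The field $\tilde{\mathbb E}_K$ is the completed perfection of $\mathbb A_K/p=k_L((\bar\pi))$. Fontaine's construction therefore applies for every $p$, and gives the following (see [An], [Sc], [AI, Theorem 3.3], [Mo]).

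**Proposition 3.1.** *For a lattice $T$, there is a finite free étale $(\phi,G)$-module $\mathbb D(T)\subset(\tilde{\mathbb A}\otimes T)^{\mathcal H}$ over $\mathbb A_K$ with $\tilde{\mathbb A}\otimes_{\mathbb A_K}\mathbb D(T)=\tilde{\mathbb A}\otimes T$. Inflation gives isomorphisms*
$$H^i(G_n,\mathcal T_\phi(\mathbb D(T)))\cong H^i(L_n,\mathcal T_\phi(\tilde{\mathbb A}\otimes T))=H^i(L_n,T).$$
*They are compatible with restriction and corestriction, and the same holds modulo $p^r$.*

Every $x\in\mathbb D(T)$ is uniquely $\sum\mathbf T^{\mathbf a}\phi(x_{\mathbf a})$, with $\mathbf a\in\{0,\dots,p-1\}^d$. The operator $\psi(x)=x_0$ commutes with $G$.

### 3.2 Rings of periods

We use the rings of [K2] and [Br], and abbreviate $\mathbb B_{\rm dR}^{\nabla+}$ to $B^+$. Then
$$\mathbb B_{\rm dR}=B^+[[v_1,\dots,v_e]][1/t],\qquad v_i=\log(T_i/X_i),\qquad g(v_i)=v_i+c_i(g)t.$$
The filtration is $\operatorname{Fil}^k=t^kB^+[[v]][v/t]$. The connection is $\sum N_i\,d\log X_i$, where $N_i=-\partial/\partial v_i$. For de Rham $V$, the comparison map $\mathbb B_{\rm dR}\otimes_L\mathbb D_{\rm dR}(V)\to\mathbb B_{\rm dR}\otimes V$ is a horizontal filtered isomorphism [Br].

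Setting $v=0$ defines an $\mathcal H$-equivariant ring homomorphism $\mathrm{ev}:\mathbb B_{\rm dR}\to B^+[1/t]$, which maps $\operatorname{Fil}^k$ onto $t^kB^+$. Taylor's formula reads
$$\mathrm{ev}(x)=\sum_{\mathbf j\in\mathbb N^e}v^{\mathbf j}N^{\mathbf j}(x)/\mathbf j!.\tag{3}$$
On $O_K[X_1^{1/p^n},\dots,X_e^{1/p^n}]$, the map $\mathrm{ev}$ is the embedding of Section 3.1, because $O_K$ is $p$-adically formally étale over $\mathbb Z_p[X_1,\dots,X_e]$.

For $0<\rho<1$, put $|\sum p^k[z_k]|'_\rho=\sup_kp^{-k}\rho^{v(z_k)}$. Let $\rho_m=|\zeta_{p^m}-1|$ for $m\geq2$. We need two completions:

- $\tilde{\mathbb A}^{(m)}$, the completion of $\tilde{\mathbb A}^+[1/[\bar\pi]]$ for $|\cdot|'_{\rho_m}$;
- $\tilde{\mathcal R}^{(m)}$, the Fréchet completion of $\tilde{\mathbb A}^{(m)}[1/p]$ for the norms with $\rho_m\le\rho<1$.

The union $\tilde{\mathbb A}^\dagger=\bigcup\tilde{\mathbb A}^{(m)}$ is a local ring with maximal ideal $(p)$. It consists of the elements of $\tilde{\mathbb A}$ having finite norm for some $\rho$. The map $\phi^{-m}$ induces a continuous equivariant map $\iota_m:\tilde{\mathcal R}^{(m)}\to B^+$.

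**Proposition 3.2.** *For $k\ge0$, the maps*
$$\phi-1:\tilde{\mathbb A}^{(m)}\to\tilde{\mathbb A}^{(m+1)},\qquad\phi-1:t^{-k}\tilde{\mathcal R}^{(m)}\to t^{-k}\tilde{\mathcal R}^{(m+1)}$$
*are open surjections. Their kernels are $\mathbb Z_p$ and $B_k=\mathbb B_{\max}^{\nabla,\phi=1}\cap t^{-k}B^+$ respectively. The map $\iota_m$ induces the fundamental exact sequence*
$$0\to\mathbb Q_p\to B_k\to t^{-k}B^+/B^+\to0.\tag{4}$$

*Proof.* Given $z\in\tilde{\mathbb E}$, choose a root $y$ of $y^p-y=z$ of largest valuation. Then $|[y]|'_{\rho^p}\le|[z]|'_\rho$ and $|(\phi-1)[y]-[z]|'_\rho\le p^{-1}|[z]|'_\rho$. Successive approximation gives the assertion for the first map. The rest is the computation of the cohomology of $\mathcal O(k)$ on the Fargues–Fontaine curve; see [FF] and [KL, §§6.3, 8.7]. ∎

Open surjections of complete ultrametric groups have continuous set-theoretic sections. These exact sequences therefore remain exact on continuous cochains.

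## 4 Overconvergence and the $\psi$-operator

### 4.1 Overconvergent bases

The elements $T_0,\dots,T_e$ lift a $p$-basis of $k_L[[\bar\pi]]$. Hence $\tilde{\mathbb A}^+_K$ is the $(p,\pi)$-adically completed direct sum of the modules $\mathbf T^{\mathbf a}O_K[[\pi]]$, for $\mathbf a\in(\mathbb Z[1/p]\cap[0,1))^d$. Every $x\in\tilde{\mathbb A}_K$ therefore has a unique expansion $\sum\mathbf T^{\mathbf a}x_{\mathbf a}$ with $x_{\mathbf a}\in\mathbb A_K$. This is a topological grading by $(\mathbb Q_p/\mathbb Z_p)^d$, and $G$ permutes its pieces.

Let $|\sum f_k\pi^k|_\rho=\sup|f_k|\rho^k$ be the Gauss norm, and put $|x|_\rho=\sup_{\mathbf a}|x_{\mathbf a}|_\rho\in[0,\infty]$. For $\rho$ close to $1$, this norm is submultiplicative and $G$-invariant. Since the coefficients are integral,
$$|x|_\rho^{\,s}\le|x|_{\rho^s}\qquad(x\in\tilde{\mathbb A}_K,\ s\ge1).\tag{5}$$
We call an $\mathcal H$-invariant basis of $\tilde{\mathbb A}^\dagger\otimes T$ *overconvergent*.

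**Lemma 4.1.** *The following hold for all $\rho$ close to $1$.*

*(a) On $\tilde{\mathbb A}_K$ we have $|x|'_\rho\le|x|_\rho\le\rho^{-1}|x|'_\rho$.*

*(b) For large $m$, $g\in G_m$ and $f\in\mathbb A_K$, we have $|(g-1)f|_\rho\le\rho^2|f|_\rho$.*

*(c) Let $U_g$ be the matrix of $g$ in an overconvergent basis. There is a large $m$, independent of $\rho$, such that $|U_g-1|_\rho\le\rho^2$ for all $g\in G_m$.*

*Proof.* (a) Both norms are at most $1$ on $\tilde{\mathbb A}^+_K$. As $\pi-[\bar\pi]\in p\tilde{\mathbb A}_K^+$, the element $[\bar\pi]/\pi$ and its inverse have both norms equal to $1$. This gives the first inequality. The second follows from $[z]\in[\bar\pi]^{\lfloor v(z)\rfloor}\tilde{\mathbb A}^+_K$.

(b) The element $g$ fixes the $T_j$ modulo $\phi^2(\pi)$. By formal étaleness, it acts trivially on $O_K[[\pi]]/\phi^2(\pi)$. Now use $|\phi^2(\pi)/\pi|_\rho=\rho^{p^2-1}\le\rho^2$.

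(c) By continuity, we can choose $m$ so that for $g\in G_m$ the entries of $U_g-1$ lie in $\pi^2\tilde{\mathbb A}_K^++p\tilde{\mathbb A}_K^\dagger$. By (5), $\limsup_{\rho\to1}|x|_\rho\le1$ for $x\in\tilde{\mathbb A}_K^\dagger$. This proves the bound for a finite set of topological generators. The elements satisfying the bound form a closed subgroup. ∎

The next theorem is due to Andreatta and Brinon [AB] for the base rings considered there. Our proof follows the approach of Kedlaya [Ke3].

**Theorem 4.2.** *The module $\mathbb D(T)$ has an overconvergent basis.*

*Proof.* By [KL, Theorem 8.5.3], $\tilde{\mathbb A}^\dagger\otimes T$ has an $\mathcal H$-invariant basis $\tilde{\mathbf b}$. After changing it by a matrix of Teichmüller lifts, we may assume that $\tilde{\mathbf b}P$ is a basis of $\mathbb D(T)$ for some matrix $P\equiv1\bmod p$. Fix $m$ and $\rho$ as in Lemma 4.1 for $\tilde{\mathbf b}$, and write $U_g=1+Y_g$.

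Let $\mathrm{pr}$ be the projection onto the terms with $p^m\mathbf a\in\mathbb Z^d$. It is $G$-equivariant and linear over its image $\phi^{-m}(\mathbb A_K)$. Write $P\,\mathrm{pr}(P)^{-1}=1+Z$. Then $p\mid Z$, $\mathrm{pr}(Z)=0$, and $\tilde{\mathbf b}(1+Z)$ is a basis of $\phi^{-m}(\mathbb D(T))$. It suffices to prove that $|Z|_\rho\le1$, since we can then apply $\phi^m$ to this basis.

For $g\in G_m$, we have $U_g(1+gZ)=(1+Z)U'_g$ with $U_g'$ defined over $\phi^{-m}(\mathbb A_K)$. Put $W_g=Y_g(1+gZ)$. Applying $\mathrm{pr}$ gives $U'_g=1+\mathrm{pr}(W_g)$, whence
$$gZ-Z=\mathrm{pr}(W_g)-W_g+Z\,\mathrm{pr}(W_g).$$
Let $|\cdot|_{(k)}$ be the quotient of $|\cdot|_\rho$ modulo $p^k$; it is always finite. Suppose that $|Z|_{(k)}\le1$, which holds for $k=1$. Since $p\mid Z$, the term quadratic in $Z$ is determined modulo $p^{k+1}$ by $Z\bmod p^k$. Therefore
$$|gZ-Z|_{(k+1)}\le\rho^2\max(1,|Z|_{(k+1)}).$$

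Let $\mathbf a$ have exact order $p^n$ with $n>m$. There is $g\in G_n$ with $g(\mathbf T^{\mathbf a})=T_0\mathbf T^{\mathbf a}$. The $\mathbf a$-component of $gZ-Z$ is then $\pi Z_{\mathbf a}+T_0(g-1)Z_{\mathbf a}$, which has norm $\rho|Z_{\mathbf a}|_{(k+1)}$ by Lemma 4.1(b). Hence $|Z|_{(k+1)}\le\rho\max(1,|Z|_{(k+1)})$, so $|Z|_{(k+1)}\le1$. This completes the induction. ∎

Fix an overconvergent basis $\mathbf b$ of $\mathbb D(T)$, and use it to extend the Gauss norms. Let $\mathbb D^\dagger(T)\subset\mathbb D(T)$ consist of the elements of finite norm for some $\rho$. Let $\mathcal R^{(m)}$ be the ring of Laurent series over $K$ converging on $\rho_m\le|\pi|<1$. Put
$$D^{(m)}=\mathcal R^{(m)}\mathbf b,\qquad\mathcal R=\bigcup\mathcal R^{(m)},\qquad D=\bigcup D^{(m)}.$$

There are a large $m_V$ and a constant $c\geq1$ such that, for $\rho\ge\rho_{m_V}$ and $g\in G_{m_V}$,
$$|p|\le\rho^2,\qquad|(g-1)x|_\rho\le\rho^2|x|_\rho,\qquad|\psi x|_{\rho^p}\le c|x|_\rho.\tag{6}$$
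The middle estimate follows from Lemma 4.1. For the last one, the monomials $\pi^{a_0}T_1^{a_1}\cdots T_e^{a_e}$ with $0\le a_j<p$ form an orthogonal basis over the image of $\phi$, and $|\phi f|_\rho=|f|_{\rho^p}$. This gives the estimate for Laurent series. It passes to the module because the matrix of $\phi$ and its inverse have bounded norm as $\rho\to1$.

We allow ourselves to increase $m_V$ finitely often. For $m\ge m_V$, the module $D^{(m)}$ is $G$-stable and maps to $\tilde{\mathcal R}^{(m)}\otimes V$. We have $\phi(D^{(m)})\subset D^{(m+1)}$ and $\psi(D^{(m+1)})\subset D^{(m)}$. In $\mathcal T_\phi(D^{(m)})$ and similar complexes, the second term is understood to have index $m+1$.

By (6), the sections of $D^{(m)}$ over each closed annulus form a Banach representation with $\|g-1\|\to0$ as $g\to1$. Thus $D^{(m)}$ is a $\mathcal D$-module to which Lemma 2.2 applies.

### 4.2 The $\psi$-operator

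The use of the Koszul complex in the following proof comes from [Z, §6.2].

**Proposition 4.3.** *Let $M$ be one of $\mathbb D(T)/p^r$, $\mathbb D(T)$, $\mathbb D^\dagger(T)$ and $t^{-k}D$. Then $M^{\psi=0}$ has trivial $G_n$-cohomology for every $n$. Hence $(1,-\psi):\mathcal T_\phi(M)\to\mathcal T_\psi(M)$ is an isomorphism on $G_n$-cohomology.*

*Proof.* The map $(1,-\psi)$ is surjective with kernel $M^{\psi=0}[-1]$, so it suffices to prove the first assertion. By Hochschild–Serre we may assume that $n\ge m_V$. By dévissage and twisting, it is enough to treat $\mathbb D(T)/p$, $\mathbb D^\dagger(T)$ and $D$.

We have $M^{\psi=0}=\bigoplus\mathbf T^{\mathbf a}\phi^n(M)$, where $\mathbf a\in\{0,\dots,p^n-1\}^d$ is not divisible by $p$. Each summand is $G_n$-stable, and we identify it with $M$. Choose generators $g_0,\dots,g_e$ of $G_n$ with
$$\chi(g_0)=1+p^n,\quad c_i(g_0)=0,\qquad\chi(g_j)=1,\quad c_i(g_j)=p^n\delta_{ij}\quad(j\ge1).$$
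On the summand indexed by $\mathbf a$, the operator $g_j-1$ becomes $T_0^{a_j}g_j-1$. By (6), this differs from multiplication by $a_j\pi$ by an operator of norm at most $\rho^2$. If $p\nmid a_j$, it is therefore invertible by a geometric series.

The normal subgroup $H=\overline{\langle g_1,\dots,g_e\rangle}$ has its cohomology computed by the Koszul complex of $g_1-1,\dots,g_e-1$. This complex is acyclic if $p\nmid a_j$ for some $j\ge1$.

Otherwise $p\nmid a_0$, and the maximal ideal $\mathfrak M$ of $\Lambda(H)$ acts with norm at most $\rho^2$. On the Koszul term indexed by $J\subset\{1,\dots,e\}$, the element $g_0$ acts as $\omega_Jg_0$, where
$$\omega_J=\prod_{j\in J}\frac{g_j-1}{g_j^{1+p^n}-1}\in1+\mathfrak M.$$
So $\omega_Jg_0-1$ differs from $a_0\pi$ by an operator of norm at most $\rho^2$, and is invertible. In both cases Hochschild–Serre gives the result. ∎

**Proposition 4.4.** *Let $\rho\geq\rho_{m_V}$ and $R>c$, and put $S=\{x\in\mathbb D(T):|x|_\rho\le R\}$. Then $\psi(S)\subset S$, and $1-\psi$ is bijective on $\mathbb D(T)/S$. It is also bijective on $\mathbb D(T)/\mathbb D^\dagger(T)$.*

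*Proof.* By (5) and (6), $|\psi x|_\rho\le(c|x|_\rho)^{1/p}$. Thus $\psi$ preserves $S$, and each element of finite norm is sent into $S$ by a power of $\psi$. Such elements are $p$-adically dense, and $S$ is $p$-adically closed. Hence $\sum\psi^k$ converges pointwise on the $p$-adically complete group $\mathbb D(T)/S$, and inverts $1-\psi$. The last assertion follows by taking the direct limit over $\rho$ and $R$. ∎

**Corollary 4.5.** *For all $n$, we have isomorphisms*
$$H^i(G_n,\mathcal T_\psi(D))\xleftarrow{\sim}H^i(G_n,\mathcal T_\phi(D))\xrightarrow{\sim}H^i(L_n,V).$$
*The second is induced by $D^{(m)}\to\tilde{\mathcal R}^{(m)}\otimes V$ and Proposition 3.2.*

*Proof.* The first isomorphism is Proposition 4.3. By Propositions 3.1, 4.3 and 4.4, $\mathcal T_\phi(\mathbb D^\dagger(T))$ computes $H^i(L_n,T)$. The comparison map factors through $\mathcal T_\phi(\tilde{\mathbb A}^\dagger\otimes T)$, so by Proposition 3.2 it agrees with the map in the statement. Finally, $\phi-1$ is bijective on $D/\mathbb D^\dagger(T)[1/p]$, because the matrix of $\phi$ is integral [Ke2, Proposition 1.2.6]. ∎

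## 5 The exponential maps and residues

In this section $V$ is de Rham.

### 5.1 Construction

**Proposition 5.1** (Kato). *For integers $a<b$, the complex $F^a/F^b(\mathbb B_{\rm dR}\otimes V\otimes\Omega^\bullet_K)$ resolves $V\otimes t^aB^+/t^bB^+$, and its $\mathcal G_{L_n}$-invariants are $F^a/F^b(\mathrm{DR}_n)$. Let $f$ denote the resulting map on cohomology. Then $\nu(x,y)=f(x)+\log\chi\cup f(y)$ is an isomorphism*
$$\nu:H^i(F^a/F^b(\mathrm{DR}_n))\oplus H^{i-1}(F^a/F^b(\mathrm{DR}_n))\xrightarrow{\sim}H^i(L_n,V\otimes t^aB^+/t^bB^+).$$

*Proof.* The resolution is [K2, 2.1.10]. By [K2, 2.3.3], each term has Galois cohomology only in degrees $0$ and $1$, with the stated invariants, and cup product with $\log\chi$ identifies the two groups. See also [Z, §5.1]. ∎

These groups stabilise as $a\to-\infty$ or $b\to+\infty$.

**Definition.** The map $\exp^*$ is induced by $V\to V\otimes B^+/t^b$ for $b\gg0$, followed by $\nu^{-1}$. The map $\exp$ is $\nu$, followed by the connecting map of (4) tensored with $V$, for $k\gg0$.

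After forgetting the filtration, these are the maps of [Z], up to the sign conventions for total complexes.

### 5.2 Evaluation of $\nu$

Let $P_m=L_m[[t,v]][1/t]\otimes_L\mathbb D_{\rm dR}(V)\subset\mathbb B_{\rm dR}\otimes V$, and let $\mathcal L_m$ be its module of horizontal elements. Both are $G$-stable. By (3), the map $\mathrm{ev}$ identifies $L_m((t))\otimes_L\mathbb D_{\rm dR}(V)$ with $\mathcal L_m$. Under this identification, put
$$\mathcal L_m^+=\sum_kt^kL_m[[t]]\otimes_L\operatorname{Fil}^{-k}\mathbb D_{\rm dR}(V).$$
Since the comparison isomorphism is filtered, an $L_m[[t]]$-basis of $\mathcal L^+_m$ is a $B^+$-basis of $B^+\otimes V$. In particular, $\mathcal L_m^+$ is $G$-stable.

The group $G_m$ acts on $P_m$ only through $t$ and $v$. It follows from (3) that on $\mathcal L_m$
$$\nabla_0=t\,\partial/\partial t,\qquad\nabla_i=tN_i\quad(i\ge1).$$
Let $\mathcal A_m$ be the Chevalley–Eilenberg complex $C^\bullet(\mathfrak g,\mathcal L^+_m)$. The substitution
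$$\xi_0=dt/t,\qquad\xi_i=t^{-1}d\log X_i\tag{7}$$
identifies $\mathcal A_m[1/t]$ with the de Rham complex of $\mathcal L_m$ in the variables $t,X_1,\dots,X_e$.

A form $\sum t^k(a_k+\frac{dt}t\wedge b_k)$ lies in $t^a\mathcal A_m$ if and only if $a_k,b_k\in F^{a-k}\mathrm{DR}_m$ for all $k$. The differential preserves $k$. The part of index $k$ is the total complex of multiplication by $k$ on $F^{a-k}\mathrm{DR}_m$, so it is acyclic for $k\ne0$. Taking $(a_0,b_0)$ therefore gives an isomorphism
$$(\mathrm{FP},\operatorname{Res}):H^i(\mathfrak g,t^a\mathcal L^+_m/t^b\mathcal L^+_m)\xrightarrow{\sim}H^i(F^a/F^b(\mathrm{DR}_m))\oplus H^{i-1}(F^a/F^b(\mathrm{DR}_m)).\tag{8}$$

**Proposition 5.2.** *Let $m\ge n$. Under (8), $\mathrm{av}_n$ becomes $[L_m:L_n]^{-1}\operatorname{Tr}_{L_m/L_n}$, and the inflation map*
$$H^i(G_n,t^a\mathcal L^+_m/t^b\mathcal L^+_m)\to H^i(L_n,V\otimes t^aB^+/t^bB^+)$$
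*becomes $\nu$.*

*Proof.* Put $\mathcal P=F^a/F^b(P_m\otimes\Omega_K^\bullet)$. Its elements are polynomials in $t^{\pm1}$ and the $v_i/t$, so it is a complex of $\mathcal D$-modules. In a basis of $\mathcal L_m^+$, it is the polynomial de Rham complex in the variables $v_i/t$, and so it resolves $t^a\mathcal L^+_m/t^b\mathcal L^+_m$. It contains $F^a/F^b(\mathrm{DR}_m)$, and it maps to the resolution of Proposition 5.1.

Define $\nu_m(x,y)=x+\xi_0\wedge y\in H^i(\mathfrak g,\mathcal P)$ for $(x,y)$ in the target of (8). By Proposition 2.1, this map is $\mathcal D^\infty$-linear, and on $G_n$-invariants it inflates to $\nu$. It remains to show that $\nu_m$ is inverse to (8).

Define a map $r$ from the total complex $C^\bullet(\mathfrak g,\mathcal P)$ to $t^a\mathcal A_m/t^b\mathcal A_m$ by setting $v=0$ and making the substitution (7). The total differential is determined by the Leibniz rule and the formulae
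$$x\mapsto\sum_iN_i(x)\,d\log X_i\quad\big(x\in L_m\otimes\mathbb D_{\rm dR}(V)\big),\qquad t\mapsto t\xi_0,$$
$$v_i\mapsto t\xi_i-d\log X_i,\qquad\xi_i\mapsto-\xi_0\wedge\xi_i,$$
the forms $\xi_0$ and $d\log X_i$ being closed. Each formula is respected by $r$, so $r$ is a map of complexes.

The map $r$ is the identity on the subcomplex $C^\bullet(\mathfrak g,t^a\mathcal L^+_m/t^b\mathcal L^+_m)$, so on cohomology it inverts the augmentation. Finally, $r(\nu_m(x,y))=x+\frac{dt}t\wedge y$, which has finite part $x$ and residue $y$. ∎

### 5.3 Localisation

We regard $L_m[[t]]$ as a subring of $B^+$ through $\mathrm{ev}$. For large $m$, the map $\iota_m$ sends $\mathcal R^{(m)}$ into this subring, with
$$\iota_m(T_0)=\zeta_{p^m}\exp(t/p^m),\qquad\iota_m(T_i)=X_i^{1/p^m}.$$
Let $\mathrm{tr}_m:L_\infty\to L_m$ be the normalised trace. For $n\geq m$, the ring $O_{L_n}$ has a basis over $O_{L_m}$ of monomials in $\zeta_{p^n}$ and the $X_i^{1/p^n}$, and $\mathrm{tr}_m$ takes the coefficient of $1$. So $\mathrm{tr}_m$ has norm $1$ and extends to $\widehat{L}_\infty$. We also apply it coefficientwise to $\mathcal L_{m+1}$.

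**Proposition 5.3.** *After increasing $m_V$, the map $\iota_m$ sends $\mathbf b$ to a basis of $\mathcal L^+_m$ for all $m\ge m_V$. Moreover, $\iota_m\circ\psi=\mathrm{tr}_m\circ\iota_{m+1}$, and for $a<b$*
$$t^aD^{(m)}/t^bD^{(m)}\cong\prod_{m'\ge m}t^a\mathcal L^+_{m'}/t^b\mathcal L^+_{m'}.$$

*Proof.* Let $m_1$ be the present value of $m_V$, and let $\mathbf b'$ be a basis of $\mathcal L^+_{m_1}$. Then $\iota_{m_1}(\mathbf b)=\mathbf b'P$ with $P$ invertible over $(B^+)^{\mathcal H}$. The matrices of $g$ in the two bases are defined over $L_{m_1}[[t]]$ and satisfy $U'_g\,g(P)=PU_g$. Write a bar for reduction modulo $t$. Choose $m\ge m_1$ so that $\bar U_g$, $\bar U'_g$ and $\chi(g)$ are congruent to $1$ modulo $p^3$ for all $g\in G_m$.

Suppose that $P=P_k+t^kZ$, with $P_k$ over $L_m[t]$ and $Z$ over $(B^+)^{\mathcal H}$. After changing $P_k$, we may assume that $\mathrm{tr}_m(\bar Z)=0$. For $g\in G_m$, the matrix $\chi(g)^k\bar U'_g\,g(\bar Z)-\bar Z\bar U_g$ has entries in $L_m$ and is killed by $\mathrm{tr}_m$. It therefore vanishes, and $|g\bar Z-\bar Z|\le p^{-3}|\bar Z|$. Ax's inequality [Ax] now gives
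$$|\bar Z|\le\operatorname{dist}(\bar Z,\operatorname{Mat}(L_m))\le p^2\sup_{g\in G_m}|g\bar Z-\bar Z|\le p^{-1}|\bar Z|.$$
So $\bar Z=0$, and by induction $P$ is defined over $L_m[[t]]$. Since $\iota_{m_1}(\mathbf b)=\iota_m(\phi^{m-m_1}\mathbf b)$, this proves the first assertion.

For the second, apply $\iota_{m+1}$ to $\sum\mathbf T^{\mathbf a}\phi(x_{\mathbf a})$; the trace kills the terms with $\mathbf a\ne0$. For the third, Lazard's theorem [L1] identifies $\mathcal R^{(m)}/t^k$ with the product of its localisations at the zeros of $t$. The maps $\iota_{m'}$ identify these with the rings $L_{m'}[t]/t^k$. ∎

On $\mathcal R$ we have $\nabla_j=t\,T_j\,\partial/\partial T_j$. The operators $\partial_j=t^{-1}\nabla_j$ commute, and they define the connection on $D[1/t]$. The substitution $\xi_j=t^{-1}d\log T_j$ gives
$$\mathcal A=C^\bullet(\mathfrak g,D),\qquad H^i(\mathcal C(V))=H^i(\mathfrak g,\mathcal T_\psi(D)).$$
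We extend $\phi$, $\psi$ and $\iota_m$ to forms by fixing the $\xi_j$. On the coefficients of a $q$-form with respect to the $d\log T_j$, they act as $p^q\phi$, $p^{-q}\psi$ and $p^{-mq}\iota_m$. This explains the notation of (2).

**Corollary 5.4.** *Fix $k\geq0$. Let $t^k\mathcal A_m\subset\mathcal Y_m\subset\mathcal X_m\subset t^{-k}\mathcal A_m$ be subcomplexes, compatible with the inclusions and traces as $m$ varies. Let $\mathcal X\subset\mathcal A[1/t]$ be defined by the condition $\iota_m(\alpha)\in\mathcal X_m$ for all $m\gg0$, and define $\mathcal Y$ likewise. Then*
$$H^i(\mathcal T_\psi(\mathcal X/\mathcal Y))=\varprojlim_mH^i(\mathcal X_m/\mathcal Y_m).$$

*Proof.* Over $\mathcal R^{(m)}$, the quotient is $\prod_{m'\ge m}\mathcal X_{m'}/\mathcal Y_{m'}$, and $\psi$ is the shift given by the traces. So $\mathcal T_\psi$ computes the derived inverse limit, which does not depend on $m$. The traces are split by the inclusions, so there is no $\varprojlim^1$ term. ∎

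**Definition** ([B1], [O2]). Let $\mathbf N=\mathbf N(V)$ be the set of $x\in D[1/t]$ with $\iota_m(x)\in L_m[[t]]\otimes\mathbb D_{\rm dR}(V)$ for all $m\gg0$.

If the Hodge–Tate weights lie in $[a,b]$, then
$$t^{-a}D\subset\mathbf N\subset t^{-b}D.\tag{9}$$
Over $\mathcal R^{(m)}$, the local conditions cut out a closed, hence free, submodule of $t^{-b}D^{(m)}$. Thus $\mathbf N$ is finite free over $\mathcal R$. By Proposition 5.3, it is stable under $\phi$, $\psi$ and the $\partial_j$. The identity $x=\sum\mathbf T^{\mathbf a}\phi\psi(\mathbf T^{-\mathbf a}x)$ shows that $\phi(\mathbf N)$ generates $\mathbf N$.

## 6 The explicit reciprocity laws

### 6.1 Residues and primitives

*Proof of Theorem 1.1.* The maps $\mathrm{cl}_n$ are those of Section 2, composed with the isomorphism of Corollary 4.5. The operator $\psi$ is locally nilpotent on $D/D^{(m)}$, so $\mathcal T_\psi(D^{(m)})\to\mathcal T_\psi(D)$ is a quasi-isomorphism. Lemma 2.2 therefore gives $H^i(\mathcal C(V))\cong\varprojlim H^i(L_n,V)$.

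By Proposition 5.3, $\mathrm{tr}_m\iota_{m+1}(\alpha)-\iota_m(\alpha)=\nabla\iota_m(\alpha')$. The same relation holds for $(\beta,\beta')$ modulo $\mathcal A_m$. So the right-hand sides of (i) and (ii) are independent of $m$, and we may take $m$ as large as we wish. Note also that $\operatorname{vol}(G_n)/[L_m:L_n]=p^{-md}$.

(i) Apply $\iota_m$ to the first term of $\mathcal T_\phi$. The composite
$$V\to\mathcal T_\phi(\tilde{\mathcal R}^{(m)}\otimes V)\xrightarrow{\iota_m}B^+\otimes V$$
is the natural inclusion. For $m\gg0$, the class $\mathrm{cl}_n(\alpha,\alpha')$ comes from $H^i(G_n,\mathcal T_\phi(D^{(m)}))$. The map $\mathcal T_\phi\to\mathcal T_\psi$ is the identity on first terms. Hence the image of this class in $H^i(L_n,V\otimes B^+/t^b)$ is the inflation of $\mathrm{cl}_n(\iota_m\alpha)$. Proposition 5.2 gives the formula.

(ii) Choose $k\gg0$ such that $\beta,\beta'\in t^{-k}\mathcal A$, and put $Q=t^{-k}D/D$. The pair $(\beta,\beta')$ defines a class $z\in H^{i-1}(\mathfrak g,\mathcal T_\psi(Q))$. Then $\mathrm{cl}_n(\alpha,\alpha')$ is the image of $\mathrm{cl}_n(z)$ under the connecting map of
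$$0\to\mathcal T_\psi(D)\to\mathcal T_\psi(t^{-k}D)\to\mathcal T_\psi(Q)\to0.$$
By Proposition 4.3, we may replace $\psi$ by $\phi$ when taking $G_n$-cohomology, and then work over $\mathcal R^{(m)}$ for $m\gg0$. Write $\tilde D=\tilde{\mathcal R}^{(m)}\otimes V$. The resulting sequence maps to the lower row of the diagram
$$\begin{array}{ccccc}
V&\to&B_k\otimes V&\to&V\otimes t^{-k}B^+/B^+\\
\downarrow&&\downarrow&&\downarrow\\
\mathcal T_\phi(\tilde D)&\to&\mathcal T_\phi(t^{-k}\tilde D)&\to&\mathcal T_\phi(t^{-k}\tilde D/\tilde D).
\end{array}$$

Both rows are short exact. By Proposition 3.2, the first two vertical maps are isomorphisms on Galois cohomology, and hence so is the third. The third has $\iota_m$ as a left inverse. Therefore $\mathrm{cl}_n(\alpha,\alpha')$ is the image of the inflation of $\mathrm{cl}_n(\iota_m\beta)$ under the connecting map of the upper row. Proposition 5.2 gives the formula.

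Finally, by Corollary 5.4 and (8), every element of the source of $\exp$ comes from some class $z$. ∎

**Remark.** We have $\mathbb D(V)^{\psi=1}\subset D^{(m_V)}$, by Proposition 4.4 and the inclusions $\psi(D^{(m+1)})\subset D^{(m)}$. By Proposition 2.1, a class $\mathfrak c\in H^i(G,\mathbb D(V)^{\psi=1})$ gives a closed $\psi$-invariant form $\alpha$. The map $\delta^{(i)}$ of [Z] is induced by $\mathbb D(V)^{\psi=1}\to\mathcal T_\psi(\mathbb D(V))$, so $\delta^{(i)}(\mathfrak c)=\operatorname{vol}(G)^{-1}\mathrm{cl}_0(\alpha,0)$. By Theorem 1.1(i) and Proposition 5.2, both paths in the diagram of [Z, Theorem 1.1] send $\mathfrak c$ to
$$[L_m:L]^{-1}\operatorname{Tr}_{L_m/L}(\mathrm{FP}_m\alpha,\operatorname{Res}_m\alpha).$$

### 6.2 Perrin-Riou's formulae

Call a form *admissible* if it has coefficients in $\mathbf N$, does not involve $dt$, is fixed by $\psi$, and is killed by $\sum_{i\ge1}d\log T_i\wedge\partial_i$. We let $\partial_0$ act on the coefficients of such forms.

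Let $\omega$ be an admissible $q$-form, and choose $h\ge0$ such that the Hodge–Tate weights of $V$ are $\le h+q$. By (9), the form $\frac{dt}t\wedge t^h\partial_0^h\omega$ lies in $\mathcal A^{q+1}$. It is closed and $\psi$-invariant, and so are all its Tate twists. For $j\in\mathbb Z$, define
$$\Omega_h(\omega)_{n,j}=\mathrm{cl}_n\Big(\frac{dt}t\wedge t^h\partial_0^h\omega\otimes\varepsilon^j,\ 0\Big)\in H^{q+1}(L_n,V(j)).$$
For $j\le0$, put $\omega_j=\partial_0^{-j}\omega\otimes t^{-j}\varepsilon^j$. For $j>0$, suppose that we are given an admissible form $\omega_j$ for $V(j)$ with $\partial_0^j\omega_j=\omega\otimes t^{-j}\varepsilon^j$.

**Corollary 6.1.** *Let $z=p^{-md}\operatorname{Tr}_{L_m/L_n}\mathrm{FP}_m(\omega_j)$ for $m\gg0$, and let $k=h+j$. Then*
$$\Omega_h(\omega)_{n,j}=(-1)^{k-1}(k-1)!\,\exp_\circ(z)\quad\text{if }k\ge1,$$
$$\exp^*_\circ\big(\Omega_h(\omega)_{n,j}\big)=z/(-k)!\quad\text{if }k\le0.$$

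*Proof.* Put $\eta=t^h\partial_0^h\omega\otimes\varepsilon^j$. The element $t^{-j}\varepsilon^j$ is horizontal, and $\mathrm{FP}_m$ kills the image of $t\partial_0$.

If $k\ge1$, then $\eta=t^k\partial_0^k\omega_j$. Hence $\frac{dt}t\wedge\eta=\nabla\beta$, where $\beta=\prod_{l=1}^{k-1}(t\partial_0-l)\,\omega_j$ is fixed by $\psi$. Apply Theorem 1.1(ii).

If $k\le0$, then $\omega_j=\partial_0^{-k}(t^{-k}\eta)=\prod_{l=1}^{-k}(t\partial_0+l)\,\eta$. Hence $\mathrm{FP}_m(\omega_j)=(-k)!\,\mathrm{FP}_m(\eta)$. Apply Theorem 1.1(i). ∎

For $d=1$ and $q=0$, these are the formulae of [B2] and [Na].

### 6.3 Iwasawa cohomology

Fontaine's proof of his isomorphism uses local Tate duality, which is not available for a general residue field. We use Lemma 2.3 instead.

*Proof of Theorem 1.2(i).* Let $S$ be as in Proposition 4.4. By (6), it is a $\Lambda(G_{m_V})$-module. For $n\ge m_V$, Propositions 3.1, 4.3 and 4.4 and Lemma 2.3 give
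$$H^{d+j}(L_n,T(e))=H^j\big(\mathbb Z_p\otimes^{\mathbf L}_{\Lambda(G_n)}\mathcal T_\psi(S)\big).$$

We claim that $S\to R\varprojlim_n\mathbb Z_p\otimes^{\mathbf L}_{\Lambda(G_n)}S$ is a quasi-isomorphism. Since $\mathbb Z_p$ has a finite free resolution over $\Lambda(G_n)$, both sides commute with derived inverse limits in $S$. The module $S$ is complete for the filtration by the balls of radius $\rho^kR$. By (6), the graded pieces are $\mathbb F_p$-vector spaces with trivial action, so it suffices to treat such a space $M$. We have $H_j(G_n,M)=H_j(G_n,\mathbb F_p)\otimes M$. For $j>0$, the finite groups $H_j(G_n,\mathbb F_p)$ form a pro-zero system, because their duals $H^j(G_n,\mathbb F_p)$ have direct limit zero. This proves the claim.

The Milnor sequence now gives surjections
$$H^j(\mathcal T_\psi(S))\to\varprojlim_nH^{d+j}(L_n,T(e)).$$
For $j<0$, the source is zero. For $j=0$, the source is $S^{\psi=1}=\mathbb D(T)^{\psi=1}$. The projection $\mathcal T_\psi(S)\to S$ maps the target to $\varprojlim_nH_0(G_n,S)$. The module $S$ injects into this limit, since each quotient of $S$ by a ball is fixed by some $G_n$. Hence the map for $j=0$ is injective. ∎

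The same proof works modulo $p^r$, using the image of $S$. Thus an Iwasawa class in degree $d$ is determined by its reductions modulo all $p^r$. If $w$ is a vector in a lattice with a continuous action of $G$, the twist $\mu\otimes w$ is characterised by
$$(\mu\otimes w)_n\equiv\mu_n\cup w\pmod{p^r}\qquad\text{for }n\text{ large in terms of }r.$$
By naturality modulo $p^r$, if $\mu$ corresponds to $y$, then $\mu\otimes w$ corresponds to $y\otimes w$.

Let $W$ be the representation of $G$ with basis $w_0,\dots,w_e$ and action
$$g(w_0)=w_0+\sum_{i\geq1}c_i(g)w_i,\qquad g(w_i)=\chi(g)w_i\quad(i\ge1).$$

**Definition.** Let $V$ be de Rham and $k\in\mathbb Z$. Choose $s\ge0$ with $\operatorname{Fil}^{s+1-k}\mathbb D_{\rm dR}(V)=0$, and put $V_k=V(e-k)\otimes\operatorname{Sym}^sW$. Let $\mu_{n,k}\in H^d(L_n,V_k)$ be the $n$th component of $\mu\otimes\varepsilon^{-k}w_0^s$.

The representation $W$ is de Rham. The module $\mathbb D_{\rm dR}(W)$ has the basis
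$$Y_i=w_i/t\in\operatorname{Fil}^{-1}\quad(i\ge1),\qquad Y_0=w_0-\sum v_iY_i\in\operatorname{Fil}^0.$$
We have $N_iY_0=Y_i$ and $\mathrm{ev}(Y_0)=w_0$. The next lemma explains how $\exp^*_\circ(\mu_{n,k})$ is regarded as an element of $L_n\otimes\mathbb D_{\rm dR}(V)$.

**Lemma 6.2.** *The map $x\mapsto x\otimes(\varepsilon/t)^{e-k}Y_0^s\,d\log X_1\wedge\dots\wedge d\log X_e$ is an isomorphism*
$$L_n\otimes\operatorname{Fil}^{-k}\mathbb D_{\rm dR}(V)\xrightarrow{\sim}H^e(F^0\mathrm{DR}_n(V_k)).$$

*Proof.* The elements $Y^{[\mathbf j]}=N^{\mathbf j}(Y_0^s)$ with $|\mathbf j|\le s$ form a basis of $\mathbb D_{\rm dR}(\operatorname{Sym}^sW)$ adapted to the filtration. Omit the horizontal factor $(\varepsilon/t)^{e-k}$ and the differentials from the notation.

The term of degree $e$ of $F^0\mathrm{DR}_n(V_k)$ consists of the sums $\sum x_{\mathbf j}Y^{[\mathbf j]}$ with $x_{\mathbf j}\in L_n\otimes\operatorname{Fil}^{|\mathbf j|-k}$. The exact forms are spanned by the elements
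$$N_i(x)\,Y^{[\mathbf j]}+x\,N_iY^{[\mathbf j]},\qquad x\in L_n\otimes\operatorname{Fil}^{|\mathbf j|+1-k}.$$
By the choice of $s$, only indices with $|\mathbf j|<s$ contribute. These relations reduce every sum to one with $\mathbf j=0$ only, so the map is surjective. The map $\sum x_{\mathbf j}Y^{[\mathbf j]}\mapsto\sum(-N)^{\mathbf j}x_{\mathbf j}$ kills the relations and is a left inverse. ∎

*Proof of Theorem 1.2(ii).* By Lemma 2.3, $\mu_{n,k}=\mathrm{cl}_n(\alpha,0)$, where $\alpha=y\otimes\varepsilon^{e-k}w_0^s\,\xi_0\wedge\dots\wedge\xi_e$. By (7),
$$\iota_m(\alpha)=t^{-k}\iota_m(y)\otimes(\varepsilon/t)^{e-k}Y_0^s\ \frac{dt}t\wedge d\log X_1\wedge\dots\wedge d\log X_e.$$
Under Lemma 6.2, its residue is the coefficient of $t^k$ in $\iota_m(y)$. Since $\psi(y)=y$, Proposition 5.3 gives $p^{-md}\operatorname{Tr}_{L_m/L_n}\iota_m(y)=p^{-nd}\iota_n(y)$ for $m\ge n\ge m_V$. The result follows from Theorem 1.1(i) for $V_k$, with $m\gg0$. ∎

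## 7 Bijectivity of the exponential maps

Let $V$ be de Rham, and let $\mathcal N=\mathbf N\otimes\Omega^\bullet_{\mathcal R}\subset\mathcal A[1/t]$. We abbreviate $H^q(\mathcal T_\psi(\mathcal X))$ to $H^q_\psi(\mathcal X)$.

### 7.1 Cohomology of $\mathcal N$

Let $\mathcal R'$ be the Robba ring over $K'=W(\bar k_L)[1/p]$, and put $\mathbf N'=\mathcal R'\otimes_{\mathcal R}\mathbf N$, with the operators $\phi$ and $\partial_0$. We normalise slopes so that a rank one module with $\phi(x)=p^sx$ has slope $s$.

We use the local monodromy theorem in the form proved by Kedlaya [Ke1, §6], which incorporates Tsuzuki's unit-root theorem. The module $\mathbf N'$ has a filtration, stable under $\phi$ and $\partial_0$, whose graded pieces are pure of increasing slopes. Over a finite étale extension of $\mathcal R'$, each piece is spanned by its horizontal sections, and these form an isoclinic isocrystal over $K'$ of the same slope. We call these slopes the *slopes of $\mathbf N$*.

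A submodule of a pure module of slope $s$ has slope at least $s$. Applying this to (9) and its dual shows that if the Hodge–Tate weights lie in $[a,b]$, then the slopes of $\mathbf N$ lie in $[-b,-a]$.

**Proposition 7.1.** *We have $H^q_\psi(\mathcal N)=0$ unless $\mathbf N$ has a slope in $[-q,1-q]$. In particular, if the Hodge–Tate weights lie in $[a,b]$, then $H^q_\psi(\mathcal N)=0$ unless $a\le q\le b+1$.*

*Proof.* Let $M_0$ and $M_1$ be the kernel and cokernel of $\partial_0$ on $\mathbf N$. Define $M'_0$ and $M_1'$ in the same way for $\mathbf N'$.

*Step 1: the $M_l$ are finite-dimensional $\phi$-modules over $K$, with slopes among those of $\mathbf N$.* Consider a constant differential module over a Robba ring with parameter $u$, and let $M$ be its space of horizontal sections. Its de Rham cohomology groups are $M$ and $M\,d\log u$. Frobenius multiplies both $dt$ and the class of $d\log u$ by $p$. Hence the kernel and cokernel of $\partial_0$ both have the slopes of $M$. The trace for a finite étale extension and the slope filtration now show that the $M'_l$ are finite-dimensional isocrystals, with slopes among those of $\mathbf N$.

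A continuous $K$-linear functional $K'\to K$ extends coefficientwise to a map $\mathbf N'\to\mathbf N$ commuting with $\partial_0$. Since $K$ is discretely valued, such functionals take arbitrary values on any finite $K$-linearly independent set. Thus $K'\otimes_KM_l\to M'_l$ is injective. Its image is $\phi$-stable, so it is a sub-isocrystal. This proves Step 1, and shows that $\phi(M_l)$ spans $M_l$.

*Step 2: reduction to an isoclinic module.* The operators $\partial_1,\dots,\partial_e$ define connections on the $M_l$. The complex $\mathcal N$ has the subcomplex $M_0\otimes\Omega_K^\bullet$ and the quotient $dt\wedge M_1\otimes\Omega_K^\bullet$, and the intermediate subquotient is acyclic.

The slope filtration of $M_l$ is stable under the $\partial_i$. Indeed, the map induced by $\partial_i$ from a step of the filtration to the corresponding quotient is $K$-linear and satisfies $\partial_i\phi=p\phi\partial_i$, so it vanishes for reasons of slope. It therefore suffices to treat $\mathcal X=M\otimes\Omega_K^\bullet$ and $\mathcal X=dt\wedge M\otimes\Omega_K^\bullet$, with $M$ isoclinic of slope $s$.

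*Step 3: $\mathcal T_\phi(\mathcal X)\to\mathcal T_\psi(\mathcal X)$ is a quasi-isomorphism.* We have $M^{\psi=0}=\bigoplus T_1^{a_1}\cdots T_e^{a_e}\phi(M)$, summed over the non-zero $\mathbf a\in\{0,\dots,p-1\}^e$. On the summand indexed by $\mathbf a$, the operator $\partial_i$ becomes $a_i+p\partial_i$.

Applying $\phi^r$ to a basis of $M$ changes each connection matrix $A$ to $p^r\phi^r(A)$. So $M$ has a lattice stable under the $\partial_i$, and $a_i+p\partial_i$ is invertible when $a_i\ne0$. The Koszul complex $\mathcal X^{\psi=0}$ is therefore acyclic.

*Step 4: conclusion.* On $\mathcal X^q$, the operators $\phi$ and $\psi$ act as $p^q\phi_M$ and $p^{-q}\psi_M$. The matrix of $\phi_M^r$ has norm $O(p^{-rs})$, and its inverse has norm $O(p^{rs})$. Since $\psi$ preserves $O_K$, it follows that $\|\psi_M^r\|=O(p^{rs})$.

Hence $\psi-1$ is bijective on $\mathcal X^q$ for $q<-s$, so $\mathcal T_\psi(\mathcal X)$ has no cohomology in degrees $<-s$. Likewise $\phi-1$ is bijective on $\mathcal X^q$ for $q>-s$, so $\mathcal T_\phi(\mathcal X)$ has no cohomology in degrees $>1-s$. By Step 3, this proves the proposition. ∎

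### 7.2 Proof of Theorem 1.3

Put $\mathcal B=\mathcal A\cap\mathcal N$. The complexes $\mathcal N$ and $\mathcal B$ are defined by local conditions as in Corollary 5.4. The complex $\mathcal N_m$ consists of the forms (2) with $k\ge0$ and $b_0=0$, and $\mathcal B_m=\mathcal A_m\cap\mathcal N_m$.

As in Section 5.2, the parts of index $k\ne0$ of $\mathcal A_m$, $\mathcal N_m$ and $\mathcal B_m$ are acyclic. Their parts of index $0$ are respectively
$$F^0\mathrm{DR}_m\oplus\tfrac{dt}t\wedge F^0\mathrm{DR}_m,\qquad\mathrm{DR}_m,\qquad F^0\mathrm{DR}_m.$$
Corollary 5.4 and Theorem 1.1 therefore give exact sequences
$$H^{i-1}_\psi(\mathcal N)\to\varprojlim H^{i-1}(\mathrm{DR}_n/F^0)\xrightarrow{\lambda_1}H^i_\psi(\mathcal B)\to H^i_\psi(\mathcal N),\tag{10}$$
$$\varprojlim H^{i-2}(F^0\mathrm{DR}_n)\to H^i_\psi(\mathcal B)\xrightarrow{\lambda_2}\varprojlim H^i(L_n,V)\xrightarrow{\lambda_3}\varprojlim H^{i-1}(F^0\mathrm{DR}_n)\to H^{i+1}_\psi(\mathcal B).\tag{11}$$
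Here we rescale the $n$th de Rham term by $\operatorname{vol}(G_n)$, so that the transition maps are the ordinary traces.

By the two formulae of Theorem 1.1, $\lambda_2\lambda_1=\varprojlim\exp_\circ$ and $\lambda_3=\varprojlim\exp^*_\circ$. The maps at level $0$ are retracts of these limits, through the maps $[L_n:L]^{-1}\operatorname{res}$. It therefore suffices to prove that the limits are bijective.

(i) If the weights are $\ge i+1$, then $F^0\mathrm{DR}_n$ vanishes in degrees $\le i$. So $\lambda_2$ is bijective, and $H^{i-1}(\mathrm{DR}_0/F^0)=H^{i-1}_{\rm dR}(V)$. By Proposition 7.1, $H^q_\psi(\mathcal N)=0$ for $q\le i$. Hence $\lambda_1$ is bijective as well.

(ii) If the weights are $\le i-2$, then $\mathrm{DR}_n/F^0$ vanishes in degrees $\ge i-2$. So $H^{i-1}(F^0\mathrm{DR}_0)=H^{i-1}_{\rm dR}(V)$. By Proposition 7.1, $H^q_\psi(\mathcal N)=0$ for $q\ge i$. Then (10) gives $H^q_\psi(\mathcal B)=0$ for $q\ge i$, and (11) shows that $\lambda_3$ is bijective.

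It remains to prove optimality. Take $L=\mathbb Q_p\{\{X_1\}\}\cdots\{\{X_e\}\}$ and $1\le i\le d$. Let $u\in H^1(\mathbb Q_p,\mathbb Q_p)$ be a non-zero unramified class, and let $\kappa$ be the Kummer class of $p$. By higher local class field theory [K1],
$$u\cup\kappa\cup c_1\cup\dots\cup c_e\ne0\quad\text{in }H^{d+1}(L,\mathbb Q_p(d)).$$
The class $u$ vanishes in $H^1(L,B^+)$, because $W(\bar{\mathbb F}_p)\subset B^+$.

It follows that the non-zero class $u\cup c_1\cup\dots\cup c_{i-1}\in H^i(L,\mathbb Q_p(i-1))$ is killed by $\exp^*$. It also follows that cup product with $u$ kills the cohomology of $V\otimes t^{-k}B^+/B^+$, and hence the image of $\exp$. So $\kappa\cup c_1\cup\dots\cup c_{i-1}\in H^i(L,\mathbb Q_p(i))$ is not in that image. Thus (i) fails for weight $i$, and (ii) fails for weight $i-1$. ∎

**Remark.** The sequences (10) and (11) hold for arbitrary weights. With Proposition 7.1, they show that $\operatorname{im}(\exp_\circ)=\ker(\exp^*_\circ)$ in $H^i(L,V)$ whenever $\mathbf N$ has no slope in $[-i,1-i]$. For $i=d=1$, this is the equality of the Bloch–Kato subgroups $H^1_e$ and $H^1_g$.
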